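\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
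\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}:}

\begin{document}
\title{KdV-like waves on all acoustic branches\\ of multi-dimensional FPU-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct exact traveling waves with a KdV core on fast and slow acoustic branches of FPU-type lattices in any dimension. The waves are solitary if no phonon has the same speed, and they have exponentially small tails in the presence of any finite number of transversal resonances. For stable planar lattices we show that transversality fails in at most finitely many directions. This removes the global spectral hypothesis from the existence theorem of Chen and Herrmann and confirms their prediction for the slow branch. Several resonances are handled by KAM theory, whose non-degeneracy condition we deduce from Ax's theorem on exponentials.
\end{abstract}

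\noindent Keywords: \emph{multi-dimensional FPU-lattices, KdV limit, generalized solitary waves, KAM theory}\\
MSC (2020): 37K60, 37K40, 37J40

{\scriptsize\tableofcontents}

\section{Introduction}

The link between Fermi-Pasta-Ulam (FPU) chains and the Korteweg-de Vries (KdV) equation was found formally in \cite{ZK65}. Friesecke and Pego \cite{FP99} turned it into an existence theorem for near-sonic solitary waves, and \cite{HML16} covers chains with several interacting neighbors. In two dimensions, Friesecke and Matthies \cite{FM03} constructed longitudinal waves along a lattice axis, and Chen and Herrmann \cite{CH18} treated oblique directions. The latter theorem concerns the faster of the two acoustic branches and requires a global inequality for the dispersion relation, which is tested numerically. Its authors leave three-dimensional lattices open, and they expect that the slower branch carries KdV-type waves with oscillatory tails. More recent results on planar lattices address the KP-II approximation \cite{HP22} or scalar displacements \cite{CKBR26,Yam26}.

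Waves with small oscillatory tails, also called nanopterons, are well understood if there is a single resonant wave number. We refer to \cite{Bea91,Sun91} for water waves, to \cite{Lom00} for reversible ODEs, to \cite{HW17,FW18,FH23} for diatomic chains, and to \cite{Fav26} for a recent account. The tails are periodic in all these works. A slow lattice wave, however, can resonate with arbitrarily many phonons. Even the boundedness of its tails is then a small-divisor problem, and we are not aware of an existence theorem in this situation.

The present paper treats all acoustic branches, all dimensions, and any number of resonances. It contains the main result of \cite{CH18} as the non-resonant planar case.

\subsection{Setting of the problem}

Unit masses occupy the sites $x$ of a Bravais lattice in $\R^d$. They have displacements $q_x\in\R^n$ and interact along finitely many lattice vectors $p_1,\dots,p_M$ according to
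\[
\ddot q_x=\sum_{m=1}^M\Big(F^m(q_{x+p_m}-q_x)-F^m(q_x-q_{x-p_m})\Big),\qquad F^m=\nabla\phi_m-\nabla\phi_m(0).
\]
We fix a unit vector $\kappa\in\R^d$, set $k_m:=\kappa\cdot p_m$ and $k_*:=\max|k_m|$, and discard all bonds with $k_m=0$. Let $\cA_\eta$ be the moving average over a centered interval of length $|\eta|$. If a bounded continuous function $W=Q'$ satisfies
\begin{equation}\label{wave}
\eps^2\sigma W=\sum_m k_m\cA_{k_m\eps}F^m\big(\eps^2k_m\cA_{k_m\eps}W\big),
\end{equation}
then differentiation shows that $q_x(t)=\eps Q\big(\eps(\kappa\cdot x-\sqrt\sigma t)\big)$ is a traveling lattice wave. As in \cite{CH18}, we work with \eqref{wave} and the following regularity.

\begin{Ass}[nonlinearities]\label{A1}
Near the origin, $F^m(x)=H_mx+\frac12B_m[x,x]+\Psi^m(x)$, where the matrix $H_m$ and the bilinear map $B_m$ are symmetric, $\Psi^m(0)=0$, and
$|\Psi^m(x)-\Psi^m(y)|\le C(|x|^2+|y|^2)|x-y|$.
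\end{Ass}

Linear waves are governed by the even matrix function
\[
J(z):=\sum_mk_m^2\sinc^2(k_mz/2)\,H_m .
\]
By Rellich's theorem \cite[Ch.~II]{Kat}, its eigenvalues $\mu_i(z)$ and orthonormal eigenvectors $e_i(z)$ can be chosen real-analytic on $\R$. The eigenvalues of $J(0)$ are the squared sound speeds, and we select \emph{any} one of them.

\begin{Ass}[existence of a KdV wave]\label{A2}
The number $\sigma_0>0$ is a simple eigenvalue of $J(0)$ with unit eigenvector $v$, and
\[
b:=\tfrac1{12}\sum_mk_m^4\,v\cdot H_mv\neq0,\qquad \gamma:=\tfrac12\sum_mk_m^3\,v\cdot B_m[v,v]\neq0 .
\]
\end{Ass}

The selected branch has the expansion $\sigma_0-bz^2+O(z^4)$. With $\iota:=\operatorname{sgn}b$ and $\ell:=\sqrt{|b|}$ we set
\begin{equation}\label{kdv}
\sigma:=\sigma_0+\iota\eps^2,\qquad W_0:=w_*v,\qquad w_*(\xi):=\frac{3\iota}{2\gamma}\sech^2\Big(\frac{\xi}{2\ell}\Big).
\end{equation}
The KdV profile $w_*$ solves $w-\ell^2w''=\iota\gamma w^2$, and the wave is subsonic if $b<0$.

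A \emph{resonance} is a pair $(i,z)$ with $z>0$ and $\mu_i(z)=\sigma_0$. Since the $\mu_i$ are analytic and vanish at infinity, there are finitely many resonances $(i_1,z_1),\dots,(i_N,z_N)$.

\begin{Ass}[transversality]\label{A3}
None of the slopes $\beta_j:=\mu_{i_j}'(z_j)$ vanishes.
\end{Ass}

\subsection{Proof strategy and main result}

We split the resolvent of $J$ into $N$ harmonic oscillators and a localized remainder. This produces a core near $W_0$ that solves \eqref{wave} up to an exponentially small error. To both sides of the core we attach a \emph{ripple}, that is, a small exact solution of \eqref{wave}, and we adjust its $N$ phases so that the error disappears.

The main task is to find ripples that contain all $N$ modes and remain small on the whole line. If the slopes have one sign, a conserved quantity provides them. Otherwise this quantity is indefinite, and we construct invariant tori with $\sigma$ as the only parameter. This requires the resonant wave numbers to be linearly independent functions of $\sigma$, which turns out to hold automatically.

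\begin{Thm}\label{main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold and let $\sigma$ be as in \eqref{kdv}. The constants $C,c>0$ below are independent of $\eps$.
\begin{enumerate}
\item[(i)] If $N=0$, then for all small $\eps>0$ equation \eqref{wave} has an even solution with
$|W_\eps(\xi)-W_0(\xi)|\le C\eps^2e^{-|\xi|/(2\ell)}$.
\end{enumerate}
Now let $N\ge1$, let the $\phi_m$ be analytic near $0$, and fix $0<\rho<\pi\ell\min_jz_j$. We call $\eps$ admissible if \eqref{wave} has two solutions $W_\eps$ and $U_\eps$ such that $W_\eps$ is even and
\begin{gather*}
\big|W_\eps(\xi)-W_0(\xi)-U_\eps(|\xi|)\big|\le C\eps^2e^{-|\xi|/(2\ell)},\\
C^{-1}e^{-\rho/\eps}\le\limsup_{\xi\to+\infty}|U_\eps(\xi)|\le\|U_\eps\|_\infty\le Ce^{-\rho/\eps}.
\end{gather*}
\begin{enumerate}
\item[(ii)] If all slopes have the same sign, then every small $\eps$ is admissible. For $N=1$ the ripple $U_\eps$ is periodic.
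\item[(iii)] If the slopes have arbitrary signs and $J(0)$ has simple spectrum, then every small $\eps$ outside a set $\mathcal E$ is admissible with quasi-periodic $U_\eps$. The set $\mathcal E\cap(0,\eps)$ has measure at most $e^{-c/\eps}$.
\end{enumerate}
\end{Thm}

The hypotheses of \cite{CH18} amount to $n=2$, Assumptions \ref{A1} and \ref{A2} for the larger sound speed with $b>0$, and a positive lower bound for $\det(\sigma_0-J(z))$ at $z\ne0$. They imply $N=0$. For $n=2$ the spectral condition in (iii) follows from Assumption \ref{A2}, and in planar lattices Assumption \ref{A3} can be dispensed with as follows. Let $\Gamma(K):=\sum_m(K\cdot p_m)^2H_m$ be the acoustic tensor, so that $J(0)=\Gamma(\kappa)$.

\begin{Cor}\label{planar}
Let $d=n=2$ and let the $\phi_m$ be analytic near $0$. Suppose that $\Gamma(K)$ is positive definite for $K\ne0$ and has distinct eigenvalues for some $K$. Consider either acoustic branch, parametrized analytically by the angle of $\kappa$, and suppose that neither $b$ nor $\gamma$ vanishes identically on it. Then Theorem \ref{main} provides KdV-like waves on this branch in all but finitely many directions.
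\end{Cor}

We do not know whether the set $\mathcal E$ can be removed, although every small $\eps$ is exponentially close to an admissible one. Tangential resonances are not treated. The bound on $\rho$ is the one suggested by the poles of $w_*$, but we do not prove that smaller tails are impossible.

The core is constructed in \S\ref{s:lin}--\S\ref{s:core} and joined to the ripples in \S\ref{s:match}. The ripples are built in \S\ref{s:red}--\S\ref{s:kam}. In \S\ref{s:app} we prove Corollary \ref{planar} and check the hypotheses for specific lattices.

\section{Abstract existence result}

Throughout, $\eps$ is sufficiently small and $C$ denotes constants independent of $\eps$. With $G^m(x):=F^m(x)-H_mx$, equation \eqref{wave} reads
\begin{equation}\label{BN}
\cB_\eps W=\cN_\eps[W]:=\eps^{-4}\sum_mk_m\cA_{k_m\eps}G^m\big(\eps^2k_m\cA_{k_m\eps}W\big),
\end{equation}
where $\cB_\eps$ has the Fourier symbol $\eps^{-2}(\sigma-J(\eps z))$. We write $\cN_\eps[W]=\cQ_\eps[W,W]+\cP_\eps[W]$ with
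\[
\cQ_\eps[V,W]:=\tfrac12\sum_mk_m^3\cA_{k_m\eps}B_m[\cA_{k_m\eps}V,\cA_{k_m\eps}W],\qquad \cA_0:=\id .
\]

\subsection{Linear main part}\label{s:lin}

By Assumption \ref{A3}, each resonance continues to a holomorphic function $z_j(\sigma)$ with $\mu_{i_j}(z_j(\sigma))=\sigma$. From now on $z_j$ and $\beta_j$ are evaluated at $\sigma$, and
\[
v_j:=e_{i_j}(z_j),\qquad\tau_j:=2z_j/\beta_j,\qquad\omega_j:=z_j/\eps .
\]
The following pole decomposition is a matrix version of the one in \cite{FP99}.

\begin{Lem}[poles of the resolvent]\label{poles}
For complex $\sigma$ near $\sigma_0$ we have
\[
(\sigma-J(z))^{-1}=\sum_{j=1}^N\frac{\tau_jv_jv_j^T}{z_j^2-z^2}+K(z),\qquad
K(z)=\frac{\Lambda}{\lambda+z^2}+\frac1\sigma+\widehat S(z).
\]
Here $\lambda=(\sigma-\sigma_0)/b+O((\sigma-\sigma_0)^2)$, the matrix $\Lambda=vv^T/b+O(\sigma-\sigma_0)$, and the even kernel $S$ are holomorphic in $\sigma$, and $|S(x)|\le Ce^{-\eta_0|x|}$ for some $\eta_0>0$.
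\end{Lem}
\begin{proof}
The function $J$ is entire and of order $O(|z|^{-2})$ in horizontal strips. Hence $0$ and $\pm z_j(\sigma_0)$ are the only zeros of $\det(\sigma_0-J)$ in some strip $|\im z|\le\eta_0$. Near each of them the resolvent equals $\sum_ie_ie_i^T/(\sigma-\mu_i)$. At $z_j$ we have $\sigma-\mu_{i_j}(z)=(z_j^2-z^2)/\tau_j+O((z-z_j)^2)$, and $-z_j$ is covered by evenness. Near $0$ the selected eigenvalue and its projection are holomorphic functions of $z^2$, which yields a simple pole at $z^2=-\lambda$. After subtracting these principal parts and $1/\sigma$ we are left with a function $\widehat S$ that is holomorphic in $(z,\sigma)$ and of order $O(|z|^{-2})$ in the strip. A shift of the contour gives the bound for $S$.
\end{proof}

Let $\cK_\eps$ have the symbol $\eps^2K(\eps z)$, and let $\cK_0:=\iota vv^T(1-\ell^2\partial^2)^{-1}$, which is the convolution with $\iota vv^Te^{-|\xi|/\ell}/(2\ell)$. Since $\lambda/\eps^2=\ell^{-2}+O(\eps^2)$, Lemma \ref{poles} shows that $\cK_\eps-\cK_0$ is the convolution with an even matrix-valued measure $\mathfrak m_\eps$ satisfying
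\begin{equation}\label{Kest}
\int e^{3|\xi|/(4\ell)}\,d|\mathfrak m_\eps|(\xi)\le C\eps^2 .
\end{equation}

\begin{Lem}[solution formula]\label{formula}
Let $f$ be bounded and continuous, and let the scalar functions $y_j$ solve $y_j''+\omega_j^2y_j=\tau_jv_j\cdot f$ on $\R$. Then $W=\sum_jy_jv_j+\cK_\eps f$ satisfies $\cB_\eps W=f$.
\end{Lem}
\begin{proof}
The $y_j$ grow at most linearly and are thus tempered. The function $n_j(z):=(\sigma-J(z))v_j/(z_j^2-z^2)$ is entire and bounded in strips, so $\cB_\eps(y_jv_j)$ is obtained by applying the multiplier $n_j(\eps z)$ to $y_j''+\omega_j^2y_j$. The claim follows from $\sum_j\tau_jn_jv_j^T+(\sigma-J)K=\id$.
\end{proof}

It therefore suffices to solve the system
\begin{equation}\label{sys}
W=\sum_jy_jv_j+\cK_\eps\cN_\eps[W],\qquad y_j''+\omega_j^2y_j=\tau_jv_j\cdot\cN_\eps[W].
\end{equation}

\subsection{The localized core}\label{s:core}

For $N=0$ we set $s:=0$. For $N\geq1$ we choose $s<\pi\ell$ with $\rho<s\min_jz_j(\sigma_0)$, so that
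\[
e^{-\omega_js}\le a:=e^{-\rho/\eps}.
\]
Let $X_s$ consist of the even continuous functions on the strip $|\im\xi|\le s$ that are holomorphic in its interior, real on $\R$, and such that $e^{|\re\xi|/(2\ell)}|f(\xi)|\to0$ as $|\re\xi|\to\infty$. The supremum of this expression is the norm $\|f\|_s$. In particular, $X_0$ is a space of functions on $\R$.

The profile $W_0$ and its derivatives decay like $e^{-|\re\xi|/\ell}$ in the strip. The operators $\cK_\eps$ and $\cQ_\eps$ are uniformly bounded on $X_s$ and on $X_0$. On bounded sets, both the norm and the Lipschitz constant of $\cP_\eps$ are $O(\eps^2)$; for $s>0$ this uses the analyticity of the potentials.

For scalar $f\in X_s$ put $\widehat f(\omega):=\int_\R f(\xi)\cos(\omega\xi)\,d\xi$ and
\begin{align*}
(\cT_jf)(\xi)&:=\frac1{\omega_j}\int_0^\infty\sin(\omega_jt)f(\xi+t)\,dt+\frac{\widehat f(\omega_j)}{2\omega_j}\Big(1-\tanh\frac\xi{2\ell}\Big)\sin(\omega_j\xi),\\
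(\cT_j^+f)(\xi)&:=\frac1{\omega_j}\int_0^\infty\sin(\omega_jt)f(|\xi|+t)\,dt\qquad(\xi\in\R).
\end{align*}
The use of strips and of the hyperbolic tangent is taken from the theory of a single resonance, see \cite{Lom00,Fav26}.

\begin{Lem}[resonant Green operators]\label{Tlem}
The operators $\cT_j$ on $X_s$ and $\cT_j^+$ on $X_0$ have norm $O(\eps)$, and
\[
|\widehat f(\omega_j)|+\|\cT_jf-\cT_j^+f\|_0\le Ca\|f\|_s .
\]
If $f'$ decays like $e^{-|\re\xi|/\ell}$ in the strip, then $\|\cT_jf\|_s=O(\eps^2)$.
\end{Lem}
\begin{proof}
Shifting the contour gives $|\widehat f(\omega_j)|\le Ce^{-\omega_js}\|f\|_s$. For real $\xi$ we have
\[
2\omega_j(\cT_jf)(\xi)=\int_\R\sin(\omega_j|\xi-t|)f(t)\,dt-\widehat f(\omega_j)\tanh\Big(\frac{\xi}{2\ell}\Big)\sin(\omega_j\xi),
\]
so $\cT_jf$ is even. For $\re\xi\ge0$ all bounds can be read off from the definitions because $|\sin(\omega_j\xi)|\le e^{\omega_js}$. In the last claim, an integration by parts gains a factor $1/\omega_j$ in both terms.
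\end{proof}

We define
\[
\cG_\eps:=\cK_\eps+\sum_j\tau_jv_jv_j^T\cT_j,\qquad \cL_\eps:=\id-2\cG_\eps\cQ_\eps[W_0,\cdot],
\]
and we obtain $\cG_\eps^+$ and $\cL_\eps^+$ by replacing $\cT_j$ with $\cT_j^+$.

\begin{Lem}[uniform invertibility]\label{Linv}
The operators $\cL_\eps$ on $X_s$ and $\cL_\eps^+$ on $X_0$ have uniformly bounded inverses.
\end{Lem}
\begin{proof}
Both $\cG_\eps$ and $\cG_\eps^+$ differ from $\cK_0$ by $O(\eps)$ in norm. The operator $\cK_0(\cA_{k_m\eps}-\id)$, the commutator of $\cA_{k_m\eps}$ with multiplication by $w_*$, and the function $\cA_{k_m\eps}W_0-W_0$ are $O(\eps)$ as well. Hence $\cL_\eps$ and $\cL_\eps^+$ converge in norm to $\cL_0:=\id-2\cK_0\cQ_0[W_0,\cdot]$ on the respective space.

The operator $\cK_0\cQ_0[W_0,\cdot]$ gains one derivative and improves the decay rate, so it is compact. An element of $\ker\cL_0$ has the form $hv$ with $h-\ell^2h''=2\iota\gamma w_*h$. Its Wronskian with the solution $w_*'$ is constant and vanishes at infinity. Thus the even function $h$ is a multiple of the odd function $w_*'$, and $h=0$. The Fredholm alternative completes the proof.
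\end{proof}

\begin{Lem}[existence of the core]\label{core}
There is $W^c\in X_s$ with $W^c=\cG_\eps\cN_\eps[W^c]$ and $\|W^c-W_0\|_s\le C\eps^2$.
\end{Lem}
\begin{proof}
With $f_0:=\cQ_0[W_0,W_0]$ we have $W_0=\cK_0f_0$ and $\|\cN_\eps[W_0]-f_0\|_s\le C\eps^2$. By \eqref{Kest} and Lemma \ref{Tlem}, the residual $R_\eps:=\cG_\eps\cN_\eps[W_0]-W_0$ is $O(\eps^2)$. The equation for $V=W^c-W_0$ is
\[
V=\cL_\eps^{-1}\Big(R_\eps+\cG_\eps\big(\cQ_\eps[V,V]+\cP_\eps[W_0+V]-\cP_\eps[W_0]\big)\Big),
\]
and its right hand side is a contraction on a ball of radius $C\eps^2$.
\end{proof}

For $N=0$ the core solves \eqref{sys}, which proves Theorem \ref{main}(i). From now on we assume $N\ge1$.

\subsection{Matching the core with a ripple}\label{s:match}

As in \cite{Sun91,Lom00}, we prescribe the amplitude of the ripple and solve for its phases.

\begin{Lem}[matching]\label{match}
Let $(U_\theta,y_\theta)$, $\theta\in[-\frac\pi2,\frac\pi2]^N$, be solutions of \eqref{sys} such that $y_\theta'(0)$ is continuous in $\theta$ and $U_\theta$ is continuous in $\theta$ with respect to locally uniform convergence. Suppose that
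\[
\|U_\theta\|_\infty\le Ca,\qquad \mp y_{\theta,j}'(0)\ge\frac{a}{C\eps}\quad\text{whenever }\theta_j=\pm\frac\pi2 .
\]
Then, for some $\theta$, equation \eqref{wave} has an even solution $W^c+U_\theta(|\cdot|)+V$ with $\|V\|_0\le Ca$.
\end{Lem}
\begin{proof}
We omit the indices $\theta$ and $\eps$ and write $f^\sharp(\xi):=f(|\xi|)$.
\step{Ansatz} For $V\in X_0$ with $\|V\|_0\le\eps^2$ we set
\[
W:=W^c+U^\sharp+V,\qquad f_V:=\cN[W]-\cN[U]^\sharp,\qquad Y_j:=y_j^\sharp+\tau_j\cT_j^+(v_j\cdot f_V).
\]
The even function $Y_j$ satisfies $Y_j''+\omega_j^2Y_j=\tau_jv_j\cdot\cN[W]$ for $\xi\ne0$. It does so on all of $\R$ provided that $Y_j'(0+)=0$, that is,
\begin{equation}\label{cond}
y_j'(0)=\tau_j\int_0^\infty\cos(\omega_jt)\,v_j\cdot f_V(t)\,dt .
\end{equation}
Since $(U,y)$ solves \eqref{sys}, the first equation in \eqref{sys} for $(W,Y)$ becomes
\begin{equation}\label{Veq}
W^c+V=\cG^+f_V+E,\qquad E:=\cK(\cN[U]^\sharp)-(\cK\cN[U])^\sharp .
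\end{equation}
\step{Solution of \eqref{Veq}} For $\xi\ge0$ we have $E=\cK(\cN[U]^\sharp-\cN[U])$, where the argument is $O(a^2)$ and vanishes on $[0,\infty)$. Thus $\|E\|_0\le Ca^2$ by \eqref{Kest}. Next we write
\[
f_V=\cN[W^c]+2\cQ[W_0,V]+\mathcal R(V).
\]
Since $\|W-W_0\|_\infty\le C\eps^2$, the map $\mathcal R$ has Lipschitz constant $O(\eps^2)$ in $X_0$. Moreover,
\[
\mathcal R(0)=\big(\cN[W^c+U^\sharp]-\cN[W^c]-\cN[U^\sharp]\big)+\big(\cN[U^\sharp]-\cN[U]^\sharp\big).
\]
The first bracket is $O(a)$ in $X_0$ because $|G^m(x+y)-G^m(x)-G^m(y)|\le C|x||y|$. The second one is $O(a^2)$ and supported in $|\xi|\le k_*\eps$. Equation \eqref{Veq} now reads
\[
\cL^+V=\cG^+\mathcal R(V)+E+(\cG^+-\cG)\cN[W^c],
\]
and the last term is $O(a)$ by Lemma \ref{Tlem}. Lemma \ref{Linv} and the contraction principle give a unique solution, which satisfies $\|V\|_0\le Ca$. For fixed $V$, both $\mathcal R(V)$ and $E$ are dominated, uniformly in $\theta$, by a function of order $o(e^{-|\xi|/(2\ell)})$. They are therefore continuous in $\theta$ with values in $X_0$, and so is the fixed point.
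\step{Choice of the phases} We have $f_V=\cN[W^c]+O(a)$ in $X_0$, so Lemma \ref{Tlem} bounds the right hand side of \eqref{cond} by $Ca$. The difference of the two sides thus has opposite signs on the faces $\theta_j=\pm\pi/2$. By the Poincar\'e-Miranda theorem, some $\theta$ satisfies all $N$ conditions.
\end{proof}

\subsection{Reduced equation for the ripples}\label{s:red}

We return to the lattice variable $x=\xi/\eps$ and look for ripples of the form
\begin{equation}\label{rescale}
U(\xi)=a\,u(x),\qquad y_j(\xi)=a\re\zeta_j(x),\qquad \zeta(x)\in\C^N .
\end{equation}
The argument is a quantitative center manifold reduction in the spirit of \cite{FS18}. Fix $k\in\mathbb N$ and $R\ge2\sqrt N$. Let $\chi:\R^n\to\R^n$ be smooth, compactly supported, and equal to the identity on the ball of radius $k_*(N(R+1)+1)$. With $A:=\eps^2a$ we put
\[
g[u]:=A^{-1}\sum_mk_m\cA_{k_m}G^m\big(A\chi(k_m\cA_{k_m}u)\big)
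\]
and consider
\begin{equation}\label{cm}
\begin{split}
u&=\sum_jv_j\re\zeta_j+K(D)g[u],\\
\zeta_j(x)&=e^{\iu z_jx}\zeta_j^0-\frac{\iu\tau_j}{z_j}\int_0^xe^{\iu z_j(x-t)}v_j\cdot g[u](t)\,dt ,
\end{split}
\end{equation}
where $K(D)$ has the symbol $K(z)$. If the cut-off $\chi$ is nowhere active, then \eqref{rescale} solves \eqref{sys}, and
\begin{equation}\label{slope}
y_j'(0)=-\frac{a}{\eps}\,z_j\im\zeta_j^0 .
\end{equation}

\begin{Lem}[reduction to an ODE]\label{red}
Let $\eps_1$ be small, let $\eps\in[\eps_1/4,2\eps_1]$, and set $\delta_1:=e^{-\rho/(4\eps_1)}$. For each $\zeta^0\in\C^N$, system \eqref{cm} has a solution $u(\cdot\,;\zeta^0)$ which depends continuously on $\zeta^0$ with respect to locally uniform convergence. It satisfies $u(x;\zeta^0)=u(0;\zeta(x))$ and $|u-\sum_jv_j\re\zeta_j|\le\delta_1$, as well as
\begin{equation}\label{ode}
\zeta_j'=\iu z_j(\sigma)\zeta_j+\iu h_j(\zeta,\sigma).
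\end{equation}
The function $h$ is real, Lipschitz in $\zeta$, bounded by $\delta_1$, and invariant under $\zeta\mapsto\bar\zeta$. Its $C^k$-norm with respect to $(\zeta,\sigma)$ on $|\zeta|\le R$ is at most $\delta_1$.
\end{Lem}
\begin{proof}
Let $\eta:=\eps_1/(8\ell(k+1))$. By Lemma \ref{poles}, the kernel of $K(D)$ and its first $k+1$ derivatives in $\sigma$ have mass at most $\eps_1^{-C}$ with respect to the weight $e^{(k+1)\eta|x|}$. The functions $A^{-1}G^m(A\chi(\cdot))$ and their derivatives up to order $k+1$, including those in $\sigma$, are bounded by $\eps_1^{-C}\delta_1^2$. Hence \eqref{cm} is a contraction for $u$ in the norm $\sup e^{-\eta|x|}|u(x)|$, and the fixed point is Lipschitz in $\zeta^0$. The bound for $u-\sum_j v_j\re\zeta_j=K(D)g[u]$ follows.

Uniqueness implies $u(\cdot+x;\zeta^0)=u(\cdot\,;\zeta(x))$ and $u(-\cdot\,;\zeta^0)=u(\cdot\,;\overline{\zeta^0})$. This gives \eqref{ode} and the symmetry, with
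\[
h_j(\zeta,\sigma):=-(\tau_j/z_j)\,v_j\cdot g[u(\cdot\,;\zeta)](0).
\]

For $|\zeta^0|\le R$ we claim that all Picard iterates, starting from $u=0$, satisfy
\[
|\partial^\alpha_{\zeta^0,\sigma}u(x)|\le\Theta e^{|\alpha|\eta|x|}\qquad\text{for }1\le|\alpha|\le k+1,
\]
where $\Theta$ is a fixed power of $1/\eps_1$. The term $\sum_jv_j\re(e^{\iu z_jx}\zeta_j^0)$ obeys this bound with $\Theta/2$ since $1+|x|\le\eta^{-1}e^{\eta|x|}$. If one iterate satisfies the claim, the chain rule yields
\[
|\partial^\alpha g[u](x)|\le\eps_1^{-C}\delta_1^2\Theta^{k+1}e^{|\alpha|\eta|x|}\qquad\text{for }|\alpha|\le k+1.
\]
The two integral operators and their $\sigma$-derivatives cost only further powers of $1/\eps_1$. Because $\delta_1$ is exponentially small, the next iterate satisfies the claim too. By the Arzel\`a-Ascoli theorem the limit is $C^k$ with the same bounds, and the last display bounds $h$.
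\end{proof}

Two consequences will be used below. First, the cut-off is inactive at $x$ if $|\zeta|\le R+1$ on $[x-k_*,x+k_*]$. Second, on an interval of fixed length around $x$ the function $u$ differs by $O(\delta_1)$ from the linear wave
\begin{equation}\label{linwave}
t\mapsto\sum_jv_j\re\big(e^{\iu z_j(t-x)}\zeta_j(x)\big).
\end{equation}
The functions $v_je^{\pm\iu z_jt}$ are linearly independent at $\sigma=\sigma_0$. Hence $U$ obeys the two-sided bound in Theorem \ref{main} whenever $C^{-1}\le|\zeta|\le R$ holds on $\R$.

\subsection{Slopes of one sign}\label{s:def}

We use the spatial Hamiltonian of the traveling wave equation; see \cite{BS18} for the general theory of such quantities.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We take $\eps_1=\eps$ and normalize the potentials by $\phi_m(0)=0$ and $\nabla\phi_m=F^m$.
\step{Conserved quantity} Let $w:=Au$ and $r_m(x):=\int_x^{x+k_m}w$. Where the cut-off is inactive, Lemma \ref{formula} gives $\sigma w'(x)=\sum_m\big(F^m(r_m(x))-F^m(r_m(x-k_m))\big)$. Differentiation then shows that
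\[
\mathcal H(x):=\frac\sigma2|w(x)|^2+\sum_m\Big(\phi_m(r_m(x))-\int_{x-k_m}^xF^m(r_m(t))\cdot w(t+k_m)\,dt\Big)
\]
is constant.

On a linear wave, the quadratic part of $\mathcal H$ is constant for the same reason. It therefore equals its mean value, in which different wave numbers decouple. For $\re(e^{\iu zx}\mathbf c)$ with $J(z)\mathbf c=\sigma\mathbf c$ this mean value is
\[
\frac\sigma2|\mathbf c|^2-\frac12\sum_mk_m^2\sinc\Big(\frac{k_mz}2\Big)\cos\Big(\frac{k_mz}2\Big)\,\bar{\mathbf c}\cdot H_m\mathbf c=-\frac z4\,\bar{\mathbf c}\cdot J'(z)\mathbf c .
\]
Moreover, $e_i\cdot J'e_{i'}=\mu_i'\delta_{ii'}$ holds whenever $\mu_i=\mu_{i'}$. Comparing $u$ with \eqref{linwave}, we find for $|\zeta(x)|\le R$ that
\[
\mathcal H(x)=-\tfrac14A^2\big(I(\zeta(x))+O(\delta_1)\big),\qquad I(\zeta):=\sum_jz_j\beta_j|\zeta_j|^2 .
\]
\step{Global bounds} Let $\zeta_j^0=e^{\iu\theta_j}$. The form $I$ is definite, so we can choose $R$, independently of $\eps$ and $\theta$, such that $|I(\zeta)|\le2|I(\zeta^0)|$ implies $|\zeta|\le R/2$. Consider the maximal interval around $0$ on which $|\zeta|\le R$. Since $|\zeta|$ changes at rate $O(\delta_1)$, the cut-off is inactive on a neighborhood of this interval. Thus $I(\zeta(x))=I(\zeta^0)+O(\delta_1)$ holds on it, and the interval must be $\R$.

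We obtain ripples with $C^{-1}\le|\zeta|\le R$, and by \eqref{slope} they satisfy the hypotheses of Lemma \ref{match}. Together with Lemma \ref{core} this shows that $\eps$ is admissible. If $N=1$, the argument of $\zeta$ grows at rate $z_1+O(\delta_1)$. The orbit hence meets the real axis twice, and it is periodic because \eqref{ode} is invariant under $\zeta(x)\mapsto\overline{\zeta(-x)}$.
\end{proof}

\subsection{Independence of the resonant wave numbers}\label{s:ax}

We rely on the following result \cite[Corollary 1]{Ax71}.

\medskip\noindent\textbf{Ax's theorem.} \emph{If $f_1,\dots,f_r$ with $r\geq1$ are holomorphic germs in one variable that are $\Q$-linearly independent modulo constants, then $\trdeg_\C\C(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})\ge r+1$.}

\begin{Lem}[non-degeneracy]\label{indep}
If $J(0)$ has simple spectrum, then the functions $z_1(\sigma),\dots,z_N(\sigma)$ are linearly independent.
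\end{Lem}
\begin{proof}
Suppose not. After relabeling, $z_1,\dots,z_p$ is a minimal family that is dependent modulo constants. Up to a factor there is then exactly one relation $\sum_{j\le p}c_jz_j=\mathrm{const}$, and all $c_j$ are nonzero. We have $p\ge2$ because $z_j'=1/\beta_j\ne0$.
\step{Algebraic setting} Let $Y_{mj}:=e^{\iu k_mz_j}$, and let $\F$ be the field of meromorphic germs at $\sigma_0$ generated over $\C$ by $\sigma$, the $z_j$ and the $Y_{mj}$ with $j\le p$. Modulo constants, let $Z$ be the $\C$-span of the $z_j$ and let $Z_\Q\subset Z$ be the $\Q$-span of the $\iu k_mz_j$. We write $[\cdot]$ for classes in $Z$ and set $r:=\dim_\Q Z_\Q$. Note that $\dim_\C Z=p-1$.

The space $\Omega_{\F/\C}$ of K\"ahler differentials has dimension $\trdeg_\C\F$, which is at least $r+1$ by Ax's theorem. Consider the $\F$-linear surjection
\[
\Pi:\F\oplus(\F\otimes_\C Z)\oplus(\F\otimes_\Q Z_\Q)\to\Omega_{\F/\C}
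\]
given on the three summands by $1\mapsto d\sigma$, $[z_j]\mapsto dz_j$ and $[\iu k_mz_j]\mapsto dY_{mj}/Y_{mj}$. It is well defined because an integer relation among the $[\iu k_mz_j]$ makes the corresponding monomial in the $Y_{mj}$ constant. Its domain has dimension $p+r$, so $\dim\ker\Pi\le p-1$.
\step{Dispersion relation} The Laurent polynomial
\[
\Delta(\lambda,Y):=\det\Big(\lambda-\sum_m(2-Y_m-Y_m^{-1})H_m\Big)
\]
vanishes at $(\sigma z_j^2,Y_{\cdot j})$. The branches $\mu_i$ are pairwise distinct analytic functions, so $\partial_\lambda\Delta$ is a nonzero germ at this point. Let $D_{mj}\in\F$ be the value of $Y_m\partial_{Y_m}\Delta/\partial_\lambda\Delta$ there, and let $D_j:=\sum_m\iu k_mD_{mj}$. Then the $p$ vectors
\[
\Big(z_j^2,\ 2\sigma z_j\otimes[z_j],\ \sum_mD_{mj}\otimes[\iu k_mz_j]\Big)
\]
lie in $\ker\Pi$. They must satisfy a nontrivial linear relation with coefficients $t_j\in\F$.

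The second component of this relation gives $2\sigma z_jt_j=tc_j$ for some $t\in\F\setminus\{0\}$. The third one, mapped into $\F\otimes_\C Z$, gives $D_jt_j=\tilde tc_j$ for some $\tilde t\in\F$. Hence $D_j=2\sigma z_j\tilde t/t$. On the other hand, differentiating $\Delta=0$ with respect to $\sigma$ yields
\[
z_j^2+(2\sigma z_j+D_j)z_j'=0 .
\]
We conclude that $z_j'/z_j$ does not depend on $j\le p$.
\step{Derivation of the contradiction} We now have $z_2=\vartheta z_1$ with a constant $\vartheta>0$. By analyticity, $\mu_{i_2}(\vartheta z)=\mu_{i_1}(z)$ holds for all real $z$. Evaluation at $z=0$ gives $i_1=i_2$, and so $\vartheta\ne1$. Iterating the identity towards $z=0$ shows that $\mu_{i_1}$ is constant, which contradicts $\beta_1\ne0$.
\end{proof}

\subsection{Quasi-periodic ripples}\label{s:kam}

The next lemma belongs to standard KAM theory, see \cite{Mos67,Sev86} for reversible systems and \cite{Rue01} for the non-degeneracy condition. We need finite smoothness together with a polynomial measure bound, so we include a proof along the lines of \cite{Poe01,Sal04}. A vector field $P=(P_\theta,P_I)$ on $\T^N\times\R^N$ is called reversible if $P_\theta$ is even and $P_I$ is odd in $\theta$.

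\begin{Lem}[invariant tori]\label{kam}
Let $z$ be an $\R^N$-valued analytic function near a compact interval $\Sigma$, with linearly independent components. There exist $k\in\mathbb N$ and $c>0$ with the following property. Let $P\in C^k(\T^N\times\R^N\times\R)$ be reversible with norm at most $\delta$, where $\delta$ is sufficiently small. Then for all $\sigma\in\Sigma$ outside a set of measure $\delta^c$ there are $\Omega\in\R^N$ and a continuous map $\Phi$ on $\T^N$ with $|\Phi(\theta)-(\theta,0)|\le\delta^c$, such that every curve $x\mapsto\Phi(\theta+\Omega x)$ solves
\[
(\theta,I)'=(z(\sigma),0)+P(\theta,I,\sigma).
\]
\end{Lem}
\begin{proof}
\step{Measure estimate} By analyticity and compactness there are $p\ge1$ and $c_0>0$ with $\max_{0\le\alpha\le p}|l\cdot z^{(\alpha)}|\ge4c_0$ on $\Sigma$ for all unit vectors $l$. Let $\tilde\Omega$ be sufficiently close to $z$ in $C^{p+1}(\Sigma)$. For each $l$ we can split $\Sigma$ into a bounded number of intervals, on each of which one derivative of $l\cdot\tilde\Omega$ of order at most $p$ has modulus at least $c_0|l|$. If $|f^{(\alpha)}|\ge c_0$ on an interval and $\alpha\ge1$, the set $\{|f|\le t\}$ has measure $O(t^{1/\alpha})$, see \cite[Theorem 17.1]{Rue01}. For small $t$ we thus get
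\begin{equation}\label{meas}
\big|\{\sigma\in\Sigma:|l\cdot\tilde\Omega(\sigma)|\le t\}\big|\le Ct^{1/p}\qquad\text{for all }l\in\mathbb Z^N\setminus\{0\}.
\end{equation}
\step{Parameters and smoothing} We set $T:=p(2N+2)$, $L:=(p+1)(T+3)+2N$, $k:=100L$, and
\[
s_0:=\delta^{1/(36L)},\qquad s_{\nu+1}:=s_\nu^{6/5},\qquad r_\nu:=s_\nu^{25L},\qquad h_\nu:=s_\nu^{T+3}.
\]
Convolution with a radial entire kernel \cite[Lemma 3]{Sal04} provides real entire reversible fields $P^\nu$ that converge uniformly to $P$ for real arguments. They satisfy $|P^0|\le C\delta$ for imaginary parts up to $s_0^{1/2}$, and $|P^{\nu+1}-P^\nu|\le Cs_\nu^{k/2}$ for imaginary parts up to $s_{\nu+1}^{1/2}$. We measure vector fields by $\|P\|_r:=\sup|P_\theta|+r^{-1}\sup|P_I|$.
\step{Induction hypothesis} At stage $\nu$ we have a closed set $\Sigma_\nu\subset\Sigma$ and the complex domain
\[
\mathcal D_\nu:=\{|\im\theta|<s_\nu,\ |I|<r_\nu,\ \operatorname{dist}(\sigma,\Sigma_\nu)<h_\nu\}.
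\]
On $\mathcal D_\nu$ there is a real holomorphic change of variables $\Phi_\nu$, with parameter $\sigma$, which commutes with $\theta\mapsto-\theta$. It differs from the identity by at most $\sum_{i<\nu}s_i$, and so do its first derivatives in all variables. It pulls $(z,0)+P^\nu$ back to
\[
(\Omega_\nu(\sigma),0)+P_\nu,\qquad \|P_\nu\|_{r_\nu}\le s_\nu^{10L}.
\]
Finally, $|\Omega_\nu'-z'|\le\sum_{i<\nu}s_i$, and $\Omega_\nu$ agrees on $\Sigma_\nu$ with a function $\tilde\Omega_\nu$ whose distance from $z$ in $C^{p+1}(\Sigma)$ obeys the same bound. All this holds for $\nu=0$ with $\Sigma_0=\Sigma$, $\Phi_0=\id$ and $\Omega_0=z$. In the following step we write $s,r,h$ for $s_\nu,r_\nu,h_\nu$. Note that $r_{\nu+1}=s^{5L}r$.
\step{Small divisors} Let $\Sigma_{\nu+1}$ consist of those $\sigma\in\Sigma_\nu$ with $|l\cdot\Omega_\nu|\ge2s^T$ for all $0<|l|\le s^{-2}$. By \eqref{meas} we remove a set of measure at most $Cs^{-2N}s^{T/p}\le s$. On the $h$-neighborhood of $\Sigma_{\nu+1}$ these divisors remain larger than $s^T$.

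Let $\bar P(\sigma)$ be the mean value of $P_{\nu,\theta}$ at $I=0$, and set $\Omega_{\nu+1}:=\Omega_\nu+\bar P$. To define $\tilde\Omega_{\nu+1}$ we multiply $\bar P$ by a cut-off that equals $1$ on $\Sigma_\nu$ and is supported within distance $h/2$ of it, and add the product to $\tilde\Omega_\nu$. By Cauchy's estimates the increment is $O(s^{10L}h^{-p-1})\le s$ in $C^{p+1}$. The same bound applies to $\bar P'$ on $\mathcal D_{\nu+1}$.
\step{Change of variables} We truncate $P_\nu$ by keeping the Fourier modes $|l|\le s^{-2}$ and the Taylor terms in $I$ of degree $0$ in $P_{\nu,\theta}$ and of degree at most $1$ in $P_{\nu,I}$. Call the result $\hat P$. Its $I$-component has mean zero by reversibility, so
\[
\Omega_\nu\cdot\partial_\theta\psi=\hat P-(\bar P,0)
\]
has a unique solution $\psi$ with mean zero. The map $\id+\psi$ commutes with $\theta\mapsto-\theta$. On $\mathcal D_{\nu+1}$ the norms $\|\cdot\|_r$ of $\psi$, $\partial_\theta\psi$, $r\partial_I\psi$ and $\partial_\sigma\psi$ are at most $Cs^{-2T-2N-3}s^{10L}\le s^{9L}$. In particular, $\id+\psi$ maps $\mathcal D_{\nu+1}$ into $\{|\im\theta|<s/2,\ |I|<r/2\}$, and $\Phi_{\nu+1}:=\Phi_\nu\circ(\id+\psi)$ satisfies the required bounds.

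The pull-back of $(\Omega_\nu,0)+P_\nu$ by $\id+\psi$ equals
\[
(\Omega_{\nu+1},0)+(\id+D\psi)^{-1}\Big(\big(P_\nu\circ(\id+\psi)-P_\nu\big)+(P_\nu-\hat P)-\bar P\cdot\partial_\theta\psi\Big).
\]
We estimate on $\mathcal D_{\nu+1}$ in the norm $\|\cdot\|_{r_{\nu+1}}\le s^{-5L}\|\cdot\|_r$, in which $D\psi=O(s^{4L})$. By Cauchy's estimates the first and the third term are $O(s^{14L-1})$. The Taylor remainder in the second term is $O(s^{15L})$, and its Fourier remainder is smaller than any power of $s$.

It remains to add the pull-back of $P^{\nu+1}-P^\nu$ by $\Phi_{\nu+1}$. This map is real with bounded derivatives, so its imaginary part is $O(s_{\nu+1})$. The contribution is therefore $O(s^{50L}/r_{\nu+1})=O(s^{20L})$. Altogether $\|P_{\nu+1}\|_{r_{\nu+1}}\le s^{12L}=s_{\nu+1}^{10L}$, which closes the induction.
\step{Passage to the limit} The complement of $\bigcap_\nu\Sigma_\nu$ in $\Sigma$ has measure at most $2s_0$. For $\sigma$ in the intersection, $\Omega_\nu$ and $\Phi_\nu(\cdot,0)$ converge uniformly to limits $\Omega$ and $\Phi$, with $|\Phi(\theta)-(\theta,0)|\le2s_0$. The curve $x\mapsto\Phi_\nu(\theta+\Omega_\nu x,0)$ solves the ODE with $P^\nu$ up to an error $O(s_\nu^{10L})$. Passing to the limit in the integrated equation proves the claim with $c=1/(72L)$.
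\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Lemma \ref{indep} we can apply Lemma \ref{kam} to $z=(z_1,\dots,z_N)$ on a fixed interval $\Sigma$ around $\sigma_0$. We use the resulting $k$ in Lemma \ref{red}, with $R=2\sqrt N$. In the coordinates $\zeta_j=(1+I_j)e^{\iu\theta_j}$, $|I|\le\frac12$, equation \eqref{ode} becomes
\[
\theta_j'=z_j(\sigma)+\frac{h_j\cos\theta_j}{1+I_j},\qquad I_j'=h_j\sin\theta_j .
\]
This system is reversible because $h$ is even in $\theta$. We multiply the perturbation by cut-offs in $I$ and $\sigma$ that leave it unchanged for $|I|\le\frac14$ and $\eps\in[\eps_1/2,\eps_1]$. Its $C^k$-norm is then at most $\delta_1^{1/2}$.

Lemma \ref{kam} provides an invariant torus for all $\eps\in[\eps_1/2,\eps_1]$ outside a set of measure $C\eps_1^{-1}\delta_1^{c/2}$. Summing over dyadic values of $\eps_1$ gives the bound for $\mathcal E$. The points of the torus form a continuous family of initial data $\zeta^0_j(\theta)=e^{\iu\theta_j}+o(1)$ whose orbits satisfy $|\zeta_j|=1+o(1)$ on $\R$. The corresponding functions $u(x)=u(0;\zeta^0(\theta+\Omega x))$ are quasi-periodic, and the cut-off $\chi$ is inactive. In view of \eqref{slope}, Lemmas \ref{match} and \ref{core} complete the proof.
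\end{proof}

\section{Applications to different lattices}\label{s:app}

We first show that tangential resonances are exceptional in planar lattices.

\begin{proof}[Proof of Corollary \ref{planar}]
By Rellich's theorem, $\sigma_0$, $v$, $b$ and $\gamma$ are analytic functions of the angle $\alpha$. Assumption \ref{A2} thus fails for only finitely many $\alpha\in[0,2\pi]$, and it remains to discuss Assumption \ref{A3}.

We use lattice coordinates, in which $p_m\in\mathbb Z^2$, and dual coordinates for wave vectors. Let
\[
\Delta(\lambda,Y):=\det\Big(\lambda-\sum_m(2-Y^{p_m}-Y^{-p_m})H_m\Big),\qquad Y=(Y_1,Y_2).
\]
The discriminant of $\Delta$ with respect to $\lambda$ is a nonzero Laurent polynomial in $Y$. Indeed, for $Y=e^{\iu tK}$ the sum equals $t^2\Gamma(K)+O(t^4)$.

A tangential resonance is a multiple zero of $z\mapsto\Delta(z^2\sigma_0(\alpha),e^{\iu z\kappa(\alpha)})$. Since $\min\sigma_0>0$, the pairs $(\alpha,z)$ with this property and $z>0$ form a bounded semianalytic set. Such a set is either finite or contains a non-constant analytic arc \cite{BM88}. Suppose the latter. Along the arc, the functions $K=z\kappa$, $Y=e^{\iu K}$ and $\lambda=z^2\sigma_0>0$ satisfy
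\begin{equation}\label{arc}
\Delta=0,\qquad 2\lambda\,\partial_\lambda\Delta+\sum_{l=1,2}K_l\,\iu Y_l\partial_{Y_l}\Delta=0,\qquad\det(\lambda-\Gamma(K))=0 .
\end{equation}
Let $r\in\{1,2\}$ be the $\Q$-rank of $K_1,K_2$ modulo constants, and let $\F:=\C(Y_1,Y_2,\lambda)$. The first equation gives $\trdeg\F\le r$, whereas $\trdeg\F(K)\ge r+1$ by Ax's theorem. Hence $K$ is not algebraic over $\F$.

It follows that $K$ satisfies no equation $c_1K_1+c_2K_2=c_0$ with real-valued $c_l\in\F$ and $(c_1,c_2)\ne0$. Otherwise the third equation in \eqref{arc}, restricted to this line, would be a polynomial equation over $\F$ with leading coefficient $\det\Gamma(-c_2,c_1)\ne0$, and $K$ would be algebraic.

In particular $r=2$. Moreover, the real coefficients $\iu Y_l\partial_{Y_l}\Delta$ in the second equation must vanish, and therefore $\partial_\lambda\Delta=0$. The discriminant thus vanishes along the arc, which gives $\trdeg\F\le1$. The third equation now implies $\trdeg\F(K)\le2$, contradicting Ax's theorem.
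\end{proof}

If every bond is stable, the hypotheses on the resonances often hold in all directions.

\begin{Lem}[positive semi-definite bonds]\label{psd}
Let $H_m\ge0$ for all $m$ and let $\sigma_0>0$ be a simple eigenvalue of $J(0)$. Then $b>0$. If $\sigma_0$ is the largest eigenvalue, then $N=0$. If $\pi^2\sigma_0>k_*^2\,|\sum_mH_m|$ holds in the operator norm, then all slopes are negative.
\end{Lem}
\begin{proof}
Let $e$ be a unit vector with $J(z)e=\sigma_0e$. Then $e\cdot H_me>0$ for some $m$. For $z=0$ this gives $b>0$. For $z>0$ it gives $\sigma_0<e\cdot J(0)e$, which is impossible for the largest eigenvalue. Finally, $\sigma_0z^2\le4|\sum_mH_m|$ and the last hypothesis imply $k_*z<2\pi$. In this range every function $\sinc^2(k_mz/2)$ has negative derivative, and so $e\cdot J'(z)e<0$.
\end{proof}

In the examples below, $\phi_m(x)=V(|r_*p_m+x|)$ with an analytic spring potential $V$. For a bond of length $r$ with direction $e$ we put $t:=V'(r)/r$ and $h:=V''(r)-t$. Then, for any unit vector $v$,
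\[
H_m=t\id+h\,ee^T,\qquad v\cdot B_m[v,v]=V'''(r)(e\cdot v)^3+\frac{3h}{r}(e\cdot v)\big(1-(e\cdot v)^2\big).
\]
The simulations in \cite{CH18} use $V(r)=\frac12(r-1)^2$ and $r_*=0.8047$.

\subsection{Square lattice}

The bonds are $(1,0)$, $(0,1)$ and $(1,\pm1)$. With $t_1=1-1/r_*$ and $t_2=1-1/(\sqrt2r_*)$, the harmonic potential gives
\[
\Gamma_{11}=(2+t_2)\kappa_1^2+(1+t_1+t_2)\kappa_2^2,\qquad\Gamma_{12}=2(1-t_2)\kappa_1\kappa_2,
\]
and $\Gamma_{22}$ follows by exchanging $\kappa_1$ and $\kappa_2$. For $r_*=0.8047$ we have $1+t_1+t_2>0$ and $3+t_1+2t_2>2(1-t_2)>0$, so $\Gamma$ is positive definite by the Cauchy-Schwarz inequality.

At $\alpha=0$ the eigenvalues are distinct, and $b=\sigma_0/12>0$ holds on both branches. On the fast branch $\gamma=3/(4\sqrt2r_*^2)$. On the slow one we find
\[
v=(-\sqrt2\alpha,1)+O(\alpha^2),\qquad\gamma=\frac{3(2-\sqrt2)}{8r_*^2}\,\alpha+O(\alpha^2).
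\]
Corollary \ref{planar} therefore applies to both branches.

\subsection{Triangle lattice}

The bonds are the unit vectors with angles $0$ and $\pm\pi/3$. The two acoustic branches have the polarizations $v=\kappa$ and $v=\kappa^\perp$, and summing over the bonds gives
\[
\begin{array}{c|c|c|c}
v&\sigma_0&12\,b&\frac{64}{3}\gamma\\[2pt]\hline
\rule{0pt}{13pt}\kappa&\frac32t+\frac98h&\frac98t+\frac3{32}h(10+\cos6\alpha)&V'''(10+\cos6\alpha)+\frac{3h}{r_*}(2-\cos6\alpha)\\[4pt]
\kappa^\perp&\frac32t+\frac38h&\frac98t+\frac3{32}h(2-\cos6\alpha)&\big(V'''-\frac{3h}{r_*}\big)\sin6\alpha
\end{array}
\]
For the harmonic potential, Corollary \ref{planar} applies to both branches whenever $r_*>3/4$. At $r_*=0.8047$ the coefficient $b$ of the slow branch changes sign with $\alpha$, so both supersonic and subsonic waves occur.

For an unstressed lattice, where $t=0<h$, we have $|\sum_mH_m|\le\frac32h$. Lemma \ref{psd} then shows that all slopes are negative, and so the slow branch has exactly one resonance. If $r_*V'''\ne3V''$ and $\sin6\alpha\ne0$, there exists a transversally polarized KdV-like wave with periodic tails for every small $\eps$.

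\subsection{Face-centered cubic lattice}

Let $d=n=3$ and consider the six nearest-neighbor bonds $(\mathbf e_i\pm\mathbf e_j)/\sqrt2$, $i<j$, with $t=0<h$. The six matrices $H_m$ add up to $2h\id$, and $k_*\le1$. For a unit vector $v$ and $E:=\frac12(\kappa v^T+v\kappa^T)$ we have
\[
v\cdot J(0)v=\frac h2\sum_{i<j}\big((E_{ii}+E_{jj})^2+4E_{ij}^2\big)\ge\frac h2\sum_{i,j}E_{ij}^2\ge\frac h4 .
\]
Since $\pi^2/4>2$, Lemma \ref{psd} applies in every direction. Each simple acoustic branch with $\gamma\ne0$ therefore carries KdV-like waves for all small $\eps$. They are solitary on the fastest branch and have exponentially small tails on the slower ones.

\end{document}
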